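\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Nn}{\mathbb{N}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Piecewise homothetic contractions]
{Dynamics of piecewise homothetic contractions with algebraic parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $X$ be a bounded subset of $\Rr^d$, cut into pieces by finitely many hyperplanes. Let $f:X\to X$ act on each piece as $x\mapsto\lambda_ix+b_i$, where $|\lambda_i|<1$. We prove that, in every dimension, if the parameters are algebraic numbers then $f$ has only finitely many itineraries. Hence every orbit converges to one of finitely many cycles, there is no Cantor attractor, and reachability is decidable. The result holds more generally when the linear parts of $f$ permute a finite set of directions that contains those of the hyperplanes. It applies to outer billiards with contraction and to neural and genetic networks of any size. Moreover, we determine exactly which sets of invertible linear parts force finiteness, and we show that other piecewise affine contractions of the plane, with rational parameters, can have Cantor attractors and undecidable dynamics.
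\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\noindent
Let $X\subset\Rr^d$ be a bounded set and let $h_1,\ldots,h_m$ be non-constant affine functions on $\Rr^d$, whose zero sets we call \textit{walls}. The \textit{label} of a point $x\in X$ is
$$
s(x)=(\sgn h_1(x),\ldots,\sgn h_m(x))\in\{-1,0,1\}^m.
$$
We call $f:X\to X$ a \textit{piecewise affine contraction} if, for every label $a\in s(X)$,
$$
f(x)=A_ax+b_a\quad\text{whenever } s(x)=a,
$$
where the matrices $A_a$ satisfy $\|A_a\|<1$ for a common norm on $\Rr^d$. Points on the walls have their own labels, so any convention there is allowed. We say that $f$ is \textit{piecewise homothetic} if every $A_a$ is a scalar matrix, and \textit{algebraic} if all the coefficients of $h_j$, $A_a$ and $b_a$ are real algebraic numbers.

The \textit{itinerary} of $x$ is the sequence $(s(f^n(x)))_{n\geq0}$. If $f$ has finitely many itineraries, then all of them are eventually periodic, since they form a shift-invariant set. In that case every orbit converges to one of finitely many \textit{limit cycles}, namely the cycles of the affine branches along the periodic itineraries. In particular, the union $\omega(f)$ of all $\omega$-limit sets is finite. A limit cycle that lies in $X$ and avoids the walls is a periodic orbit of $f$.

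Periodic behaviour is known to be typical. On the interval, Nogueira, Pires and Rosales \cite{NPR18} obtained it for almost every value of a translation parameter. Gaiv\~ao and Nogueira \cite{GN22} showed that, under a generic condition on the other parameters, the exceptional slopes have zero Hausdorff dimension. For higher dimensions see \cite{BD09,JL25,GP26,GP25}. In particular, \cite[Corollary 2.13]{GP26} treats piecewise homothetic contractions for almost every position of the walls. Exceptional parameters do exist, and they produce Cantor attractors \cite{Bu93,Pi19,Je15}. These generic results do not decide what a given map does. For instance, they leave open whether a map with rational coefficients can be exceptional.

Laurent and Nogueira \cite{LN18} answered this question for the contracted rotation $x\mapsto\lambda x+b\pmod 1$: if $\lambda$ and $b$ are algebraic, then its rotation number is rational. This was extended in \cite{LN21,GLN24} to interval maps with two increasing branches. The proofs express the parameters by Hecke--Mahler series in the rotation number, and then use the transcendence of the values of these series. Related results on the points of the Cantor attractor are in \cite{BKLN21,LOW23}. Our first statement holds in every dimension and for any number of pieces.

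\begin{theorem}\label{th:hom}
Every algebraic piecewise homothetic contraction has finitely many itineraries.
\end{theorem}

The ratios may vary from piece to piece and may be negative or zero. We assume neither injectivity nor the absence of singular connections, and the ratios are arbitrary algebraic numbers in $(-1,1)$. What we use about homotheties is the following property.

\begin{defn}\label{def:dir}
A piecewise affine contraction has \textit{finitely many wall directions} if there are non-zero linear forms $u_1,\ldots,u_e$ with algebraic coefficients such that:
\begin{enumerate}
\item[(D1)] the linear part of each $h_j$ is a multiple of some $u_k$;
\item[(D2)] for each label $a$ there are a permutation $\pi_a$ of $\{1,\ldots,e\}$ and real numbers $\lambda_{a,k}$ with $u_k\circ A_a=\lambda_{a,k}\,u_{\pi_a(k)}$ for all $k$.
\end{enumerate}
\end{defn}

Algebraic piecewise homothetic contractions have this property. So do maps with diagonal linear parts and walls parallel to the coordinate hyperplanes, and algebraic piecewise similarities of the plane that rotate by rational multiples of $\pi$. Thus Theorem~\ref{th:hom} is a case of our main theorem:

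\begin{theorem}\label{th:main}
Let $f$ be an algebraic piecewise affine contraction with finitely many wall directions. Then $f$ has finitely many itineraries. In particular, $\omega(f)$ is finite.
\end{theorem}

We state three corollaries. The first concerns the family studied in \cite{GN22}. Given $0=a_0<\cdots<a_k=1$ and $b_1,\ldots,b_k\in\Rr$, let $f_\lambda(x)=\lambda x+b_i\pmod 1$ for $x\in[a_{i-1},a_i)$. As in \cite{GN22}, $f_\lambda$ is \textit{asymptotically periodic} if every $\omega$-limit set is one of finitely many periodic orbits. A \textit{left periodic singular point} is a point $z$, either a discontinuity or $1$, with $f_\lambda^n(z^-)=z$ for some $n\geq1$.

\begin{corollary}\label{cor:slope}
Suppose that all $a_i$ and $b_i$ are algebraic. If $0<\lambda<1$ and $f_\lambda$ is not asymptotically periodic, then $\lambda$ is transcendental or $f_\lambda$ has a left periodic singular point.
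\end{corollary}

The second alternative does occur with rational parameters, as an example in \cite[Section 3]{GN22} shows.

\begin{corollary}\label{cor:models}
Each of the following systems has finitely many limit cycles, and every infinite orbit converges to one of them, provided that the parameters are algebraic.
\begin{enumerate}
\item[(i)] The outer billiard about a convex polygon with contraction $0<\lambda<1$, that is, $z\mapsto(1+\lambda)p-\lambda z$, where $p$ is the vertex on the forward supporting line from $z$.
\item[(ii)] The leaky integrate-and-fire network, with any number of neurons,
$$
V_i\mapsto\gamma_iV_i(1-Z_i)+\sum_jW_{ij}Z_j+I_i,\qquad 0\leq\gamma_i<1,
$$
where $Z_i=1$ if $V_i\geq\theta_i$ and $Z_i=0$ otherwise.
\item[(iii)] The regulatory network $x_i\mapsto\lambda x_i+(1-\lambda)\sum_jK_{ij}Z_{ij}$, with any number of genes, where $0\leq\lambda<1$ and $Z_{ij}\in\{0,1\}$ is a function of the sign of $x_j-T_{ij}$.
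\end{enumerate}
\end{corollary}

These models are studied in \cite{G17,Je15}, \cite{Ce08} and \cite{CFLM06}, respectively. Item (i) covers every regular polygon with every rational contraction. It also shows that the Cantor attractors found by Jeong \cite{Je15} require a transcendental parameter.

Below, a \textit{polyhedron} is a set defined by finitely many strict or weak affine inequalities with algebraic coefficients. An algebraic point is an example.

\begin{corollary}\label{cor:dec}
There is an algorithm which, given an algebraic piecewise homothetic contraction $f$ of a bounded polyhedron $X\subset\Rr^d$ and two polyhedra $P,P'\subset X$, lists all the itineraries of $f$ and decides whether some orbit starting in $P$ visits $P'$. The same holds for diagonal linear parts when the walls and the faces of $P$ and $P'$ are parallel to the coordinate hyperplanes.
\end{corollary}

As a condition on invertible linear parts, the hypothesis of Theorem~\ref{th:main} is the best possible.

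\begin{theorem}\label{th:sharp}
Let $\G$ be a finite set of invertible $d\times d$ matrices with real algebraic entries, all of norm less than $1$ for a common norm on $\Rr^d$. The following are equivalent:
\begin{enumerate}
\item[(i)] every algebraic piecewise affine contraction with linear parts in $\G$ has finitely many itineraries;
\item[(ii)] $\G$ generates a finite subgroup of $\mathrm{PGL}_d(\Rr)$.
\end{enumerate}
\end{theorem}

Without that hypothesis, even the finiteness of $\omega(f)$ fails. A concrete example is the map of the unit square
\begin{equation}\label{eq:example}
g(x,y)=\begin{cases}\left(\frac x2,\frac{y+1}4\right),&\text{if } x\geq y,\\[2pt]
\left(\frac{x+1}2,\frac y2\right),&\text{if } x<y.\end{cases}
\end{equation}

\begin{theorem}\label{th:plane}
\begin{enumerate}
\item[(i)] The map $g$ has a Cantor set as an $\omega$-limit set.
\item[(ii)] For planar piecewise affine contractions with rational coefficients and diagonal linear parts, it is undecidable whether a given rational point has an eventually periodic itinerary. It is also undecidable whether its orbit reaches a given rational point.
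\end{enumerate}
\end{theorem}

The proof of Theorem~\ref{th:main} uses the Subspace Theorem. Its application to digit sequences goes back to Adamczewski, Bugeaud and Luca (see \cite{AB07}), and was carried to arbitrary algebraic bases in \cite{LOW23,Ng26}. Those arguments need exact or approximate repetitions in one given sequence. In dimension $d$ we have no description of the itineraries that would supply them. Even their complexity need not be linear, as a product of contracted rotations shows.

Instead, we compare two estimates for the entropy $E_n$ of the words of length $n$, with respect to an invariant measure on aperiodic itineraries. Liouville's inequality gives $E_n\geq\log n-O(1)$. On the other hand, a word can be continued in two ways only if it brings an orbit exponentially close to a wall. We use the Subspace Theorem to bound the \textit{total} length of the long factors of this kind in a word (Proposition~\ref{pr:main}), and we deduce that $E_{Ln}-E_n$ is eventually bounded by a constant independent of $L$. For large $L$ the two estimates are incompatible.

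Section~\ref{sec:prelim} reduces the problem to networks of scalar contractions and collects elementary facts about them. The Diophantine estimate is proved in Section~\ref{sec:critical}. Section~\ref{sec:proof} contains the entropy argument and the proofs of the corollaries. Theorems~\ref{th:sharp} and~\ref{th:plane} are proved in Section~\ref{sec:sharp}.

\section{Preliminary results}\label{sec:prelim}

\begin{defn}\label{def:net}
Let $Q$ be a finite set, $m\in\Nn$ and $\A=Q\times\{-1,0,1\}^m$. For each $a\in\A$, fix $\delta(a)\in Q$ and affine maps
$$
\varphi_{a,j}(y)=\lambda_{a,j}y+\beta_{a,j},\qquad 1\leq j\leq m,
$$
with real algebraic coefficients and $|\lambda_{a,j}|<1$. The \textit{label} of $(q,y)\in Q\times\Rr^m$ is $a=(q,\sgn y_1,\ldots,\sgn y_m)$. The \textit{network} defined by these data is the map
$$
F(q,y)=\big(\delta(a),\varphi_{a,1}(y_1),\ldots,\varphi_{a,m}(y_m)\big).
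$$
\end{defn}

Fix $0<\kappa<1$ with $|\lambda_{a,j}|\leq\kappa$ for all $a,j$. Fix also any $R\geq1$ with $|\beta_{a,j}|\leq(1-\kappa)R$ for all $a,j$. Every $\varphi_{a,j}$ maps $[-R,R]$ into itself, and we always restrict $F$ to $Q\times[-R,R]^m$. Itineraries of $F$ are sequences of labels in $\A$, as before.

\begin{lemma}\label{lem:reduction}
Let $f$ be as in Theorem~\ref{th:main}. There is a network $F$ such that every itinerary of $f$ is the image of an itinerary of $F$ under a fixed letter-to-letter map.
\end{lemma}

\begin{proof}
By (D2), the $\lambda_{a,k}$ are algebraic and
$$
|\lambda_{a,k}|\,\|u_{\pi_a(k)}\|\leq\|A_a\|\,\|u_k\|.
$$
Multiply the $u_k$ by rational numbers so that their norms are all close enough to $1$. Then $|\lambda_{a,k}|<1$.

By (D1), there is a finite set $\Theta$ of algebraic numbers such that each $h_j$ is a non-zero multiple of some $u_k-c$ with $c\in\Theta$. Let $Q$ be the set of permutations of $\{1,\ldots,e\}$. For $q\in Q$ and $x\in X$, define
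$$
\Phi(q,x)=\Big(q,\big(u_{q(k)}(x)-c\big)_{1\leq k\leq e,\ c\in\Theta}\Big).
$$
The label of $\Phi(q,x)$ determines both $q$ and $a=s(x)$. With $q'=\pi_a^{-1}\circ q$, we have
$$
u_{q'(k)}(f(x))-c=\lambda_{a,q'(k)}\big(u_{q(k)}(x)-c\big)+\big(\lambda_{a,q'(k)}c+u_{q'(k)}(b_a)-c\big).
$$
So there is a network with $F(\Phi(q,x))=\Phi(q',f(x))$; we define it arbitrarily on the labels that are not attained. As $X$ is bounded, we may take $R$ so large that the image of $\Phi$ lies in the domain of $F$. The itinerary of $x$ is then read letter by letter from that of $\Phi(\mathrm{id},x)$.
\end{proof}

From now on $F$ is a network, and $K\subset\Rr$ is a number field that contains its coefficients. A finite word over $\A$ is \textit{admissible} if it occurs in an itinerary, or equivalently if it begins one. For any word $w=a_0\cdots a_{n-1}$, we write
$$
\varphi_{w,j}=\varphi_{a_{n-1},j}\circ\cdots\circ\varphi_{a_0,j}.
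$$
The next lemma is Liouville's inequality.

\begin{lemma}\label{lem:liouville}
There is a computable $\gamma>0$ such that, for every $j$ and every word $w$ of length $n\geq1$, either $\varphi_{w,j}(0)=0$ or $|\varphi_{w,j}(0)|\geq e^{-\gamma n}$.
\end{lemma}

\begin{proof}
Let $D=[K:\mathbb{Q}]$. Let $\Delta\in\Nn$ be a common denominator of the coefficients, and let $T\geq1$ bound the moduli of their conjugates. The number $\varphi_{w,j}(0)$ is a sum of $n$ products of at most $n$ coefficients. Hence $\Delta^n\varphi_{w,j}(0)$ is an algebraic integer whose conjugates have modulus at most $(2\Delta T)^n$. If it is non-zero, its norm has modulus at least $1$. We can therefore take $\gamma=D\log(2\Delta T)$.
\end{proof}

Fix an integer $M\geq2$ with $4R\kappa^{M-1}<e^{-\gamma}$. An \textit{$M$-th power} is a word $w^M$ with $w$ non-empty.

\begin{lemma}\label{lem:power}
An itinerary that begins with an $M$-th power $w^M$ equals $www\cdots$.
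\end{lemma}

\begin{proof}
Let $p$ be the length of $w$, and let $(q(t),y(t))_{t\geq0}$ be an orbit with the given itinerary $(a_t)$. Suppose that $a_0\cdots a_{t-1}$ has period $p$, where $t\geq Mp$. By induction it suffices to show that $a_t=a_{t-p}$. First,
$$
q(t)=\delta(a_{t-1})=\delta(a_{t-p-1})=q(t-p).
$$
Now fix $j$ and put $w'=a_{t-p}\cdots a_{t-1}$. Let $\Lambda$ be the slope of $\varphi_{w',j}$, and let $y^*=\varphi_{w',j}(0)/(1-\Lambda)\in[-R,R]$ be its fixed point. Since $a_{t-Mp}\cdots a_{t-1}=(w')^M$,
$$
y_j(t-ip)-y^*=\Lambda^{M-i}\big(y_j(t-Mp)-y^*\big),\qquad 0\leq i\leq M.
$$
If $y^*\neq0$, then Lemma~\ref{lem:liouville} and the choice of $M$ give
$$
|y^*|\geq\tfrac12e^{-\gamma p}>2R\kappa^{(M-1)p}.
$$
So $y_j(t)$ and $y_j(t-p)$ both have the sign of $y^*$. If $y^*=0$, then $y_j(t)=\Lambda y_j(t-p)$ and $y_j(t-p)=\Lambda y_j(t-2p)$. The numbers $y_j(t-p)$ and $y_j(t-2p)$ have the same sign, because $a_{t-p}=a_{t-2p}$. Hence so do $y_j(t)$ and $y_j(t-p)$.
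\end{proof}

We now describe the words that can be continued in two ways.

\begin{defn}\label{def:critical}
A word $a_0\cdots a_{n-1}$, with $n\geq1$, is \textit{$j$-critical} if all the slopes $\lambda_{a_k,j}$ are non-zero and the solution of
$$
p(k+1)=\varphi_{a_k,j}(p(k)),\qquad p(n)=0,
$$
satisfies $0<|p(k)|\leq R$ for every $0\leq k<n$.
\end{defn}

Every non-empty suffix of a $j$-critical word is $j$-critical. The condition $p(k)\neq0$ matters: it says that the sign tested at time $n$ has not already been tested earlier in the word.

\begin{lemma}\label{lem:special}
Let $w$ be a non-empty word. If $wa$ and $wa'$ are admissible for two different letters $a$ and $a'$, then $w$ is $j$-critical for some $j$.
\end{lemma}

\begin{proof}
Let $n$ be the length of $w$. Take two orbits $(q(k),y(k))$ and $(q'(k),y'(k))$ whose itineraries begin with $wa$ and $wa'$. The last letter of $w$ determines $q(n)=q'(n)$, so $\sgn y_j(n)\neq\sgn y'_j(n)$ for some $j$. Up to time $n$, the same affine maps act on $y_j$ and $y'_j$. Therefore their slopes are non-zero, and $y_j(k)\neq y'_j(k)$ for all $k\leq n$. For $k<n$ these two numbers have the same sign, so they are both positive or both negative.

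Choose $\theta\in[0,1]$ such that $p(k)=\theta y_j(k)+(1-\theta)y'_j(k)$ vanishes at $k=n$. This is the solution in Definition~\ref{def:critical}, and $0<|p(k)|\leq R$ for $k<n$.
\end{proof}

\section{Critical factors}\label{sec:critical}

\noindent
In this section we fix $j$ and omit it from the notation. We consider only words whose letters have non-zero slope $\lambda_a$. They need not be admissible.

For a place $v$ of $K$, let $|x|_v$ be $|\sigma(x)|$ if $v$ comes from a real embedding $\sigma$, $|\sigma(x)|^2$ if it comes from a complex embedding $\sigma$, and $N(\mathfrak p)^{-\mathrm{ord}_{\mathfrak p}x}$ if it comes from a prime ideal $\mathfrak p$. Then $\prod_v|x|_v=1$ for $x\neq0$, and
$$
|x_1+\cdots+x_n|_v\leq n^2\max_i|x_i|_v.
$$
Let $v_0$ be the place given by the inclusion $K\subset\Rr$, so that $|x|_{v_0}=|x|$. Fix a finite set $S$ of places, containing the archimedean ones, such that the non-zero $\lambda_a$ are $S$-units and the $\beta_a$ lie in the ring $\mathcal O_S$ of $S$-integers. The height of a non-zero vector $\xi\in K^r$ is $H(\xi)=\prod_v\max_i|\xi_i|_v$, where the product is over all places.

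We use the Subspace Theorem of Schmidt and Schlickewei in the following form \cite[Corollary 7.2.5]{BG06}.

\begin{theorem}\label{th:subspace}
Let $\rho>0$. For each $v\in S$, let $L_{v,1},\ldots,L_{v,r}$ be linearly independent linear forms in $r$ variables with coefficients in $K$. Then the non-zero $\xi\in\mathcal O_S^r$ satisfying
$$
\prod_{v\in S}\prod_{i=1}^r|L_{v,i}(\xi)|_v<H(\xi)^{-\rho}
$$
lie in finitely many proper linear subspaces of $K^r$.
\end{theorem}

Given a word $a_0\cdots a_{N-1}$ and $0\leq t\leq N$, define
\begin{equation}\label{eq:xt}
\Lambda_t=\lambda_{a_0}\cdots\lambda_{a_{t-1}},\qquad x_t=-\sum_{k=0}^{t-1}\frac{\beta_{a_k}}{\Lambda_{k+1}}\in\mathcal O_S,
\end{equation}
with $\Lambda_0=1$ and $x_0=0$. Then $\varphi_{a_0\cdots a_{t-1}}(y)=\Lambda_t(y-x_t)$. So the solution of $p(k+1)=\varphi_{a_k}(p(k))$ that vanishes at time $t$ is
\begin{equation}\label{eq:pt}
p_t(k)=\Lambda_k(x_t-x_k),\qquad 0\leq k\leq N.
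\end{equation}

\begin{defn}
Let $\varepsilon>0$. An \textit{$\varepsilon$-family} in the word $a_0\cdots a_{N-1}$ is a set $\F$ of pairs of integers $(s,t)$, with pairwise distinct second coordinates, such that $0\leq s<t\leq N$, $t-s\geq\varepsilon N$, and $a_s\cdots a_{t-1}$ is critical. Its \textit{length} is $\ell(\F)=\sum_{(s,t)\in\F}(t-s)$.
\end{defn}

The factors in a family may overlap. We first merge those that belong to the same solution \eqref{eq:pt}.

\begin{lemma}\label{lem:merge}
Let $\F$ be an $\varepsilon$-family in a word of length $N$. There are integers $0=t_0<t_1<\cdots<t_r\leq N$ and $0\leq s_i\leq t_i-\varepsilon N$, for $1\leq i\leq r$, such that:
\begin{enumerate}
\item[(a)] $\ell(\F)\leq N+\sum_{i=1}^r(t_i-s_i)$;
\item[(b)] $|x_{t_i}|\leq2R/|\Lambda_{s_i}|$ for $1\leq i\leq r$;
\item[(c)] $B_i:=\Lambda_{t_{i+1}}(x_{t_i}-x_{t_{i+1}})$ satisfies $0<|B_i|\leq4R\kappa^{\varepsilon N}$ for $0\leq i<r$;
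\item[(d)] $r\leq r(\varepsilon)$, where $r(\varepsilon)$ does not depend on the word or on $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Divide $\F$ into classes according to the value of $x_t$. Suppose that $(s,t)$ and $(s',t')$ are in the same class and $t<t'$. Then $p_{t'}(t)=0$, so $t<s'$ by Definition~\ref{def:critical}. Thus the intervals $[s,t)$ of one class are disjoint.

Discard the class with $x_t=0$, if there is one; its length is at most $N$. For each of the other classes, let $s_i$ be its least first coordinate and $t_i$ its greatest second coordinate, and number the classes by increasing $t_i$. This gives (a), and the numbers $x_{t_0},\ldots,x_{t_r}$ are pairwise distinct.

The first factor of the $i$-th class is critical, so $|\Lambda_{s_i}(x_{t_i}-x_{s_i})|\leq R$. Also $|\Lambda_{s_i}x_{s_i}|=|\varphi_{a_0\cdots a_{s_i-1}}(0)|\leq R$. This proves (b).

Let $k\in\{i,i+1\}$. If $k\geq1$, then (b) gives
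$$
|\Lambda_{t_{i+1}}x_{t_k}|\leq2R\kappa^{t_{i+1}-s_k}\leq2R\kappa^{\varepsilon N},
$$
and if $k=0$ the left-hand side is zero. This proves (c).

Finally, $B_i=p_{t_i}(t_{i+1})=\varphi_w(0)$ for a word $w$ of length $t_{i+1}-t_i$. By (c) and Lemma~\ref{lem:liouville},
$$
\gamma\,(t_{i+1}-t_i)\geq\varepsilon N\log(1/\kappa)-\log(4R).
$$
Hence $r\leq2\gamma/(\varepsilon\log(1/\kappa))$ as soon as $N$ is large in terms of $\varepsilon$. For the remaining values of $N$ we use $r\leq N$.
\end{proof}

By (a) and (d), every $\varepsilon$-family satisfies
\begin{equation}\label{eq:crude}
\ell(\F)\leq(1+r(\varepsilon))N.
\end{equation}
We need a bound whose constant does not depend on $\varepsilon$. Fix real numbers $(\chi_v)_{v\in S}$ with
\begin{equation}\label{eq:chi}
\sum_{v\in S}\chi_v=0\quad\text{and}\quad\chi_{v_0}<0,
\end{equation}
and put $\chi^+=\sum_{v\in S}\max\{\chi_v,0\}>0$. A word of length $N$ is \textit{$\eta$-regular} if
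$$
\big|\log|\Lambda_t|_v-\chi_vt\big|\leq\eta N\qquad\text{for all } 0\leq t\leq N \text{ and } v\in S.
$$
When all the slopes equal $\lambda$, every word is $0$-regular for $\chi_v=\log|\lambda|_v$.

\begin{proposition}\label{pr:main}
For every $\varepsilon>0$ there are $\eta>0$ and $N_0$ such that every $\varepsilon$-family $\F$ in an $\eta$-regular word of length $N\geq N_0$ satisfies
$$
\ell(\F)\leq\Big(2+\frac{\chi^+}{|\chi_{v_0}|}\Big)N.
$$
\end{proposition}

\begin{proof}
Suppose that this fails for some $\varepsilon$. Then there is a sequence of counterexamples with $N\to\infty$ and $\eta\to0$. Apply Lemma~\ref{lem:merge} to each of them. After passing to a subsequence, $r\geq1$ is constant, and
\begin{equation}\label{eq:toolong}
\sum_{i=1}^r(t_i-s_i)>\Big(1+\frac{\chi^+}{|\chi_{v_0}|}\Big)N.
\end{equation}
Put $\xi_i=x_{t_i}$ for $0\leq i\leq r$. Then $\xi_0=0$, and $\xi=(\xi_1,\ldots,\xi_r)$ is a non-zero vector in $\mathcal O_S^r$. We write $\alpha\preceq\alpha'$ if $\alpha\leq e^{o(N)}\alpha'$ along the sequence.

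By regularity, the term of index $k$ in \eqref{eq:xt} has $v$-absolute value $\preceq e^{-\chi_v(k+1)}$, uniformly in $k$. Together with Lemma~\ref{lem:merge}(b), this gives, for $v\in S$,
\begin{align}
|\xi_i|_v&\preceq e^{-\chi_vt_i}&&\text{if }\chi_v\leq0,\label{eq:small}\\
|\xi_k-\xi_i|_v&\preceq e^{-\chi_vt_i}&&\text{if }\chi_v>0\text{ and }k\geq i,\label{eq:big}\\
|\xi_i|_{v_0}&\preceq e^{-\chi_{v_0}s_i}&&\text{if } i\geq1.\label{eq:real}
\end{align}
From \eqref{eq:small}, from \eqref{eq:big} with $i=0$, and from \eqref{eq:chi}, we get $H(\xi)\preceq e^{\chi^+N}$.

\smallskip
\textit{Step 1: a linear relation.} For $1\leq i\leq r$, take
$$
L_{v,i}(\xi)=\begin{cases}\xi_i,&\text{if }\chi_v\leq0,\\ \xi_i-\xi_{i-1},&\text{if }\chi_v>0,\end{cases}
$$
where $\xi_0=0$. For each $v$ these forms are linearly independent, and they are the same for all terms of the sequence. Put $T=t_1+\cdots+t_r$. The estimates above give
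$$
\prod_{i=1}^r|L_{v,i}(\xi)|_v\preceq
\begin{cases}
\exp\big(-\chi_{v_0}T+\chi_{v_0}\sum_i(t_i-s_i)\big),&\text{if } v=v_0,\\
\exp(-\chi_vT),&\text{if } v\neq v_0\text{ and }\chi_v\leq0,\\
\exp(-\chi_vT+\chi_vt_r),&\text{if }\chi_v>0.
\end{cases}
$$
In the product over $v\in S$, the terms containing $T$ cancel by \eqref{eq:chi}. Using \eqref{eq:toolong} and $t_r\leq N$, we obtain
$$
\prod_{v\in S}\prod_{i=1}^r|L_{v,i}(\xi)|_v\preceq\exp\Big(-|\chi_{v_0}|\sum_{i=1}^r(t_i-s_i)+\chi^+N\Big)\leq e^{-|\chi_{v_0}|N}.
$$
For large $N$, the double product is therefore less than $H(\xi)^{-\rho}$, where $\rho=|\chi_{v_0}|/(2\chi^+)$. By Theorem~\ref{th:subspace}, there are fixed $c_1,\ldots,c_r\in K$, not all zero, such that $\sum_{k=1}^rc_k\xi_k=0$ along a subsequence. With $c_0=-(c_1+\cdots+c_r)$, we have
$$
\sum_{k=0}^rc_k=0\quad\text{and}\quad\sum_{k=0}^rc_k\xi_k=0.
$$

\textit{Step 2: the relation is impossible.} Let $i\geq0$ be the least index with $c_i\neq0$. Since the $c_k$ sum to zero, $i<r$ and
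$$
c_i(\xi_i-\xi_{i+1})=-\sum_{k=i+2}^rc_k(\xi_k-\xi_{i+1}).
$$
If $\chi_v>0$, this identity and \eqref{eq:big} give $|\xi_i-\xi_{i+1}|_v\preceq e^{-\chi_vt_{i+1}}$. If $\chi_v\leq0$, the same bound follows directly from \eqref{eq:small}. So the non-zero $S$-integer $B_i=\Lambda_{t_{i+1}}(\xi_i-\xi_{i+1})$ satisfies $|B_i|_v\preceq1$ for all $v\in S$. At $v_0$ we have the stronger bound of Lemma~\ref{lem:merge}(c). By the product formula,
$$
1\leq\prod_{v\in S}|B_i|_v\preceq\kappa^{\varepsilon N},
$$
which is false for large $N$.
\end{proof}

\section{Proof of Theorem~\ref{th:main} and its corollaries}\label{sec:proof}

\subsection{Proof of Theorem~\ref{th:main}}
We prove the following statement about networks.

\begin{theorem}\label{th:net}
There is $n\in\Nn$ such that every admissible word of length $n$ contains an $M$-th power.
\end{theorem}

Theorem~\ref{th:main} follows from it. Indeed, Lemma~\ref{lem:power} applies to every shift of an itinerary, so each itinerary of $F$ is determined by its first $n$ letters. Thus $F$ has finitely many itineraries, and so does $f$ by Lemma~\ref{lem:reduction}.

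Suppose that Theorem~\ref{th:net} is false. Consider the sequences in $\A^\Zz$ whose finite factors are all admissible and contain no $M$-th power. They form a closed set, invariant under the shift $\sigma$, and this set is non-empty by compactness. Choose a minimal subshift $Y$ in it and an ergodic $\sigma$-invariant probability measure $\mu$ on $Y$. Let $[w]\subset Y$ be the cylinder of a word $w$, and define
$$
E_n=-\sum_{w\in\A^n}\mu[w]\log\mu[w].
$$

\begin{lemma}\label{lem:lower}
For every $n\geq1$, $E_n\geq\log(n/M)$.
\end{lemma}

\begin{proof}
Let $w$ have length $n$. Two occurrences of $w$ at distance $1\leq p\leq n/M$ would produce a factor of length $n+p\geq Mp$ and period $p$, hence an $M$-th power. So the sets $\sigma^{-p}[w]$, with $0\leq p\leq n/M$, are pairwise disjoint. It follows that $\mu[w]\leq M/n$.
\end{proof}

For $k\geq1$, let
$$
\mu_j(k)=\mu\{a\in Y\colon a_{-k}\cdots a_{-1}\text{ is $j$-critical}\}.
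$$
The difference $E_{k+1}-E_k$ is the conditional entropy of $a_0$ given $a_{-k}\cdots a_{-1}$. Words with only one admissible continuation contribute nothing to it. By Lemma~\ref{lem:special},
\begin{equation}\label{eq:increment}
E_{k+1}-E_k\leq\log(\#\A)\sum_{j=1}^m\mu_j(k).
\end{equation}

\begin{lemma}\label{lem:upper}
For each $j$ there is $C_j\geq0$ such that, for every integer $L\geq2$,
$$
\limsup_{n\to\infty}\sum_{k=n}^{Ln-1}\mu_j(k)\leq C_j.
$$
\end{lemma}

\begin{proof}
Suppose first that a letter $a$ with $\lambda_{a,j}=0$ occurs in $Y$. By minimality it occurs in every long enough factor, so $\mu_j(k)=0$ for large $k$, and we take $C_j=0$.

Otherwise we use the notation of Section~\ref{sec:critical}, with
$$
\chi_v=\int_Y\log|\lambda_{a_0,j}|_v\,d\mu(a),\qquad v\in S.
$$
The conditions \eqref{eq:chi} hold by the product formula and because $|\lambda_{a,j}|\leq\kappa$. By Birkhoff's theorem, $\log|\Lambda_t|_v=\chi_vt+o(t)$ almost surely. Hence, for each $\eta>0$, the word $a_0\cdots a_{N-1}$ is $\eta$-regular with probability tending to $1$ as $N\to\infty$.

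Fix $L$. Let $G_n(a)$ be the greatest $k\in[n,Ln]$ such that $a_{-k}\cdots a_{-1}$ is $j$-critical, and let $G_n(a)=0$ if there is none. Suffixes of critical words are critical, so $\mu_j(k)=\mu\{G_n\geq k\}$ for $n\leq k\leq Ln$. Therefore
$$
\sum_{k=n}^{Ln-1}\mu_j(k)\leq\int G_n\,d\mu.
$$
Put $N=2Ln$ and $\varepsilon=1/(2L)$. For $a\in Y$, the pairs
$$
\big(t-G_n(\sigma^ta),\,t\big),\qquad\text{where } Ln<t\leq N\text{ and }G_n(\sigma^ta)>0,
$$
form an $\varepsilon$-family $\F(a)$ in $a_0\cdots a_{N-1}$. By invariance of $\mu$,
$$
\frac N2\int G_n\,d\mu=\int\ell(\F(a))\,d\mu(a).
$$
Take $\eta$ from Proposition~\ref{pr:main}. Apply that proposition when $a_0\cdots a_{N-1}$ is $\eta$-regular, and apply \eqref{eq:crude} when it is not. As $n\to\infty$, the last integral is at most $(2+\chi^+/|\chi_{v_0}|+o(1))N$. So we can take $C_j=4+2\chi^+/|\chi_{v_0}|$, which does not depend on $L$.
\end{proof}

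Let $C=1+\log(\#\A)\sum_jC_j$, and choose an integer $L$ with $\log L>C$. By \eqref{eq:increment} and Lemma~\ref{lem:upper}, there is $n_0$ such that $E_{Ln}\leq E_n+C$ for all $n\geq n_0$. Combining this with Lemma~\ref{lem:lower}, we get
$$
i\log L+\log(n_0/M)\leq E_{L^in_0}\leq E_{n_0}+Ci\qquad\text{for all } i\geq1.
$$
This is impossible for large $i$. Theorem~\ref{th:net} follows, and with it Theorems~\ref{th:main} and~\ref{th:hom}.\qed

\subsection{Proof of Corollary~\ref{cor:slope}}
Suppose that $\lambda$ is algebraic and that $f_\lambda$ has no left periodic singular point. The discontinuities of $f_\lambda$ are algebraic. Taking them and $0$ as walls, Theorem~\ref{th:hom} shows that each orbit converges to one of finitely many limit cycles. Since $\lambda>0$, the difference between the orbit and its limit cycle eventually has constant sign.

If this sign is non-negative, the cycle is a periodic orbit by right continuity. If it is negative, every point $z$ of the cycle satisfies $f_\lambda^p(z^-)=z$, where $p$ is the period. Then no such $z$ is a discontinuity or equals $1$, and the cycle is a periodic orbit by continuity. Hence $f_\lambda$ is asymptotically periodic.\qed

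\subsection{Proof of Corollary~\ref{cor:models}}
In (i), take as walls the lines containing the sides of the polygon. Extend the map by an algebraic constant to the polygon and to the singular rays, where it is not defined. The extension is piecewise homothetic, and so is the map in (iii). The map in (ii) has diagonal linear parts and walls $V_i=\theta_i$. In all three cases a large ball is invariant and absorbs every orbit. We apply Theorem~\ref{th:main} on this ball.\qed

\subsection{Proof of Corollary~\ref{cor:dec}}
Add the faces of $P$ and $P'$ to the walls, so that membership in these sets is determined by the label. Definition~\ref{def:dir} holds with every $\pi_a$ equal to the identity. Construct the network of Lemma~\ref{lem:reduction} and compute $M$.

For $n=1,2,\ldots$, list the words of length $n$ that begin the itinerary of some point $\Phi(\mathrm{id},x)$ with $x\in X$. Testing one word amounts to deciding a finite system of linear inequalities over the real algebraic numbers, which is effective. Stop when every listed word contains an $M$-th power. This happens for some $n$, by Theorem~\ref{th:net}. By Lemma~\ref{lem:power}, each listed word then determines an explicit eventually periodic itinerary. We obtain all the itineraries of $f$, and we check whether one of them begins with a label of $P$ and contains a label of $P'$.\qed

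\section{Proof of Theorems~\ref{th:sharp} and~\ref{th:plane}}\label{sec:sharp}

\subsection{Proof of Theorem~\ref{th:sharp}}
Assume (ii). The directions of the linear parts of the $h_j$ have finite orbits under the group generated by $\G$. Choosing one algebraic form in each direction of these orbits, we obtain (D1) and (D2). So (i) follows from Theorem~\ref{th:main}.

Now assume that the group is infinite. Suppose that every product of elements of $\G$ had finite order in $\mathrm{PGL}_d(\Rr)$. These products would then form a finitely generated linear torsion group, which is finite by Schur's theorem. So some product $A=A_{p-1}\cdots A_0$, with $A_i\in\G$, has no scalar power. The forms $x_1,\ldots,x_d$ and $x_1+\cdots+x_d$ make up a projective frame. Hence one of them, say $u$, is such that the forms $u\circ A^n$, $n\geq0$, are pairwise non-proportional.

Let $B$ be the unit ball of the given norm. For $0\leq i<p$, let $c_i=(Ti,0,\ldots,0)$, where the integer $T$ is so large that the balls $c_i+B$ are separated by the hyperplanes $x_1=T(i+\frac12)$. Take these hyperplanes and $\{u=0\}$ as walls. On the union of the balls, define
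$$
f(c_i+x)=c_{i+1}+A_ix,\qquad x\in B,
$$
where $c_p=c_0=0$. The itinerary of $x\in B$ records $\sgn u(A^nx)$ for all $n\geq0$. The hyperplanes $\{u\circ A^n=0\}$ are pairwise distinct and pass through the origin, so infinitely many such sequences occur. Thus (i) fails.\qed

\subsection{Proof of Theorem~\ref{th:plane}(i)}
Let $\tau$ be the substitution $0\mapsto01$, $1\mapsto0$. Let $c=01001010\cdots$ be its fixed point, the Fibonacci word, and let $\Omega\subset\{0,1\}^{\Nn}$ be the closure of its shift orbit. We use standard facts about Sturmian words \cite[Chapter 2]{Lo02}. The set $\Omega$ is a minimal Cantor set, it contains no eventually constant sequence, and its least and greatest elements in the lexicographic order are $0c$ and $1c$.

Every $s\in\Omega$ has an extension $as\in\Omega$ with $a\in\{0,1\}$. Comparing it with $0c$ and $1c$, we find that
\begin{equation}\label{eq:left}
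0s\in\Omega\ \text{ if } s\geq c,\qquad 1s\in\Omega\ \text{ if } s<c.
\end{equation}
Define $\pi(s)=\sum_{k\geq1}s_k2^{-k}$ and $P(s)=(\pi(s),\pi(\tau s))$. The map $P$ is continuous and injective on $\Omega$, so $P(\Omega)$ is a Cantor set. If $P(s)=(x,y)$, then
$$
P(0s)=\Big(\frac x2,\frac{y+1}4\Big)\quad\text{and}\quad P(1s)=\Big(\frac{x+1}2,\frac y2\Big).
$$

Let $s\in\Omega\setminus\{c\}$, and let $w$ be the longest common prefix of $s$ and $c$. Both $\tau s$ and $c=\tau c$ begin with $\tau(w)0$, which is longer than $w$. Hence $s>\tau s$ if $s>c$, and $s<\tau s$ if $s<c$. As $s$ is not eventually constant, $\pi$ preserves these strict inequalities. For $s=c$ we have $x=y$. Therefore $x\geq y$ if and only if $s\geq c$. By \eqref{eq:example} and \eqref{eq:left}, $g(P(s))=P(as)$ for a letter $a$ with $as\in\Omega$.

By induction, $g^n(P(s))=P(a_n\cdots a_1s)$ with $a_n\cdots a_1s\in\Omega$. By minimality, each finite factor of $c$ occurs with bounded gaps in $\cdots a_2a_1$. So it begins $a_n\cdots a_1s$ for infinitely many $n$. It follows that the $\omega$-limit set of $P(s)$ is $P(\Omega)$.\qed

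\subsection{Proof of Theorem~\ref{th:plane}(ii)}
We simulate a machine with two counters, started at zero, whose halting problem is undecidable \cite{Mi67}. Simulation by planar piecewise affine maps is due to Koiran, Cosnard and Garzon \cite{KCG94}. To obtain contractions, we store the counters in the duration of a race between two variables with different rates. A similar device is used for hybrid automata in \cite{HKPV98}.

Following Minsky, encode the counter values $c_1,c_2$ by an integer $n=2^{c_1}3^{c_2}5^{c_3}$, where $c_3$ plays no role. Let $1\leq A<B$ be integers such that $B-A$ divides $n$. A \textit{phase of type} $(A,B)$ starts from a point $(2^{-n},y)$. It applies $(x,y)\mapsto(2^{-A}x,2^{-B})$ once, and then applies $(x,y)\mapsto(2^{-A}x,2^{-B}y)$ as long as $x<y$. After $i$ steps the point is $(2^{-n-iA},2^{-iB})$. So the phase lasts $n/(B-A)$ steps and ends with
$$
x=y=2^{-nB/(B-A)}.
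$$
The types $(1,2)$ and $(2,3)$ multiply $n$ by $2$ and $3$, so they increment the counters. The types $(3,5)$ and $(2,5)$ multiply $n$ by $5/2$ and $5/3$, so they decrement non-zero counters. The type $(4,5)$ multiplies $n$ by $5$ and lasts exactly $n$ steps. Counting its steps modulo $6$ shows which counters are zero.

Thus finitely many control states $q=0,1,2,\ldots$ suffice to run the machine as a succession of phases, starting from $(\frac12,\frac12)$. When $x\geq y$, the control chooses the next phase and performs its first step. Represent the state $q$ and the point $(x,y)\in[0,1]^2$ by $(2q+x,y)$. The walls are vertical lines separating these squares, together with the lines through their diagonals $x=y$. When the machine halts, send the point by a constant map to a rational point $z$ in an additional square, on which the map is constantly $z$. All the branches are rational, with diagonal linear parts whose entries lie in $[0,\frac12]$.

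If the machine halts, the orbit reaches the fixed point $z$. If it does not, the orbit never reaches $z$, and $n$ grows at each phase. Then the orbit meets the diagonal walls infinitely often, with gaps tending to infinity, so its itinerary is not eventually periodic.\qed

\begin{remark}
Two questions are not settled here. First, the algorithm of Corollary~\ref{cor:dec} computes the periods, but our proof gives no bound for them in terms of the parameters. Second, algebraic piecewise similarities of the plane with irrational rotation angle, as in \cite{BD09}, can have infinitely many itineraries by Theorem~\ref{th:sharp}. We do not know whether they can have a Cantor attractor.
\end{remark}

\end{document}
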